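\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\one{\mathbf{1}}
\def\uV{\underline{V}}

\begin{document}
\title{\LARGE\bf On Accumulated Weights and the Convergence Time of
Distributed Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study averaging with doubly stochastic weights on a time-varying
network of $n$ nodes that is connected over windows of $B$ steps. Nedi\'c,
Olshevsky, Ozdaglar, and Tsitsiklis bounded the convergence time by
$O((n^2/\eta)B\log(1/\epsilon))$, where $\eta$ is the smallest positive weight.
We replace $n^2/\eta$ by an estimate that is two-sided for every weight
sequence. Under a laziness condition, the inverse spectral gap of a product of
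doubly stochastic matrices equals the inverse algebraic connectivity of their
sum, up to an additive $O(n^2)$. The error does not depend on the number of
factors, their order, or their smallest entry, and its order is optimal. It
follows that the Metropolis algorithm converges in $O(n^2B\log(1/\epsilon))$
steps, with or without quantization, even if all the graphs are disconnected. We
show that no algorithm based on local transfers along edges has a better order,
whatever memory it uses. We also determine the exact worst-case rate in the
original setting for $\eta\le 1/3$.
\end{abstract}

\section{Introduction}

Networks of sensors, processors, or vehicles often have to compute the average
of numbers held by their members, over links that appear and disappear. The
standard method, which goes back to \cite{TBA86}, has each agent repeatedly
replace its number by a weighted mean of the numbers it can see. The same
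iteration is a subroutine in distributed optimization and learning, where its
convergence time governs how performance scales with the size of the network.

The basic estimate for time-varying networks is the main theorem of Nedi\'c,
Olshevsky, Ozdaglar, and Tsitsiklis \cite{NOOT}. Suppose that the weight matrices
are doubly stochastic with positive diagonals, that every positive weight is at
least $\eta$, and that the graphs in each window of $B$ steps have a connected
union. Then each window removes a fraction $\eta/(2n^2)$ of the variance. This
order is attained by a cycle whose edges all have weight $\eta$. However, the
estimate treats every edge as if it were the weakest one. The usual weight rules
have $\eta$ of order $1/n$, and for them it gives a convergence time cubic in $n$.

Our goal is an estimate that is accurate for each weight sequence. Let $\gamma$ be
the fraction of the variance that a given window removes from its worst initial
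vector. Add up the weights used on each edge during the window, in both
directions, and let $\lambda$ be the algebraic connectivity of the resulting
static graph. In the first part of the paper we prove (Theorem~\ref{main}) that
\begin{equation}\label{intro}
\frac1\lambda-\frac{5n^2}{8}\ \le\ \frac1\gamma\ \le\
\frac1\lambda+\frac{n^2}{8\delta}.
\end{equation}
Here $\delta\le1/2$ can be any positive lower bound on the self-weights, and a
weaker condition suffices. The other weights can be arbitrarily small and need
not be symmetric, and the length of the window plays no role. The upper bound
recovers the order $n^2/\eta$ under the hypotheses above, and its term
$n^2/\delta$ is best possible up to a constant factor. Under the hypotheses of
\cite{NOOT} we also find the exact worst case: for $\eta\le1/3$ it is the path,
with $\gamma\approx2\pi^2\eta/n^2$ (Proposition~\ref{exact}).

In the second part we turn to undirected graphs. A convergence time of
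$O(n^2B\log(1/\epsilon))$ was obtained in \cite{NOOT} with a special algorithm
whose weights depend on the values of nodes up to three hops away. We show that
the Metropolis weights \cite{XBL06}, which depend only on the degrees at the two
ends of an edge, achieve the same order (Theorem~\ref{metro}), also under
quantization (Theorem~\ref{quant}). We then ask whether momentum, which gives
linear time on a fixed graph \cite{O17}, can do better. It cannot, and neither can
any other algorithm that works by local transfers along edges
(Theorem~\ref{lower}).

For Metropolis weights, quadratic bounds were known on fixed graphs
\cite{NOSY10,O17} and on sequences in which every graph is connected
\cite{NOU17,CB22}. For general $B$, the best earlier bound we know that is linear
in $B$ is the cubic one from \cite{NOOT}. The closest result to (\ref{intro}) is
due to Sauerwald and Zanetti \cite{SZ19}, who bound the mixing time of lazy walks
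through the gap of the average transition matrix. In our notation their estimate
corresponds to $1/\gamma=O(B^2/\lambda)$. It covers nonuniform stationary
distributions, and it is stronger than ours for short, well-connected windows.
Our result differs in having no dependence on $B$ and the exact coefficient of
$1/\lambda$. Quadratic lower bounds were known for smooth memoryless updates on a
line \cite{OT11} and for matching-based load balancing against an adversary who
reorders a line \cite{DFGN17,GMPS21}. Our lower bound uses a variant of that
adversary.

Several tools are borrowed. Sorting the nodes and examining the cuts between
consecutive values is the approach of \cite{NOOT}. Sums of the largest entries
were used as Lyapunov functions by Lov\'asz and Simonovits \cite{LS90} and by
Hendrickx and Tsitsiklis \cite{HT13}. The path constant in
Proposition~\ref{exact} appears in Fiedler's eigenvalue bound for a single doubly
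stochastic matrix \cite{F72}. Summing degrees along a shortest path is the usual
way to analyze Metropolis weights on a connected graph \cite{NOSY10,CB22}.

Section~\ref{model} sets up the model. Section~\ref{time} proves (\ref{intro}) and
examines its tightness. Section~\ref{undirected} treats undirected graphs,
Section~\ref{quantization} treats quantization, and Section~\ref{conclusions}
lists what remains open.

\section{The Class of Algorithms}\label{model}

There are $n\ge2$ nodes, and their values evolve according to
\begin{equation}\label{update}
x(t+1)=A(t)x(t),\qquad A(t)=[a_{ij}(t)].
\end{equation}
We measure disagreement by $V(x)=\sum_i(x_i-\bar x)^2$, where $\bar x$ is the mean
of the entries of $x$, and we write $V(t)$ for $V(x(t))$. For a matrix $A$ and
sets of nodes $R,S$, let $A[R,S]=\sum_{i\in R,\,j\in S}a_{ij}$. If $A$ is doubly
stochastic, then $V(Ax)\le V(x)$ and $A[S,S^c]=A[S^c,S]$.

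\begin{assumption}\label{weights}
Every $A(t)$ is doubly stochastic. There is a $\delta\in(0,1/2]$ such that
$A(t)[R,S^c]\ge\delta$ for all $t$ and all distinct sets $R,S$ with $|R|=|S|$.
\end{assumption}

The second condition says that one step cannot move the contents of a set onto a
different set with almost no loss. It holds if all diagonal entries are at least
$\delta$, because $A[R,S^c]\ge a_{ii}$ for $i\in R\setminus S$. Some such
condition is needed, since permutation matrices do no averaging.

Fix $B\ge1$ and divide time into \emph{windows} $\{kB,\ldots,(k+1)B-1\}$. We state
definitions and lemmas for the first window. They apply to the others by a shift
of time. Let
\[
\Phi=A(B-1)\cdots A(0),\qquad H=\sum_{t=0}^{B-1}A(t),\qquad W=H+H^T.
\]
The \emph{accumulated graph} has edge weights $W_{ij}$ and Dirichlet form
\begin{equation}\label{form}
\D(v)=\sum_{i<j}W_{ij}(v_i-v_j)^2=2\sum_{t=0}^{B-1}v^T(I-A(t))v .
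\end{equation}
The two quantities to be compared are
\[
\lambda=\min_{V(v)>0}\frac{\D(v)}{V(v)},\qquad
\gamma=\min_{V(y)>0}\frac{V(y)-V(\Phi y)}{V(y)} .
\]
Thus $\lambda$ is the second smallest Laplacian eigenvalue of the accumulated
graph, and $1-\gamma$ is the square of the second largest singular value of
$\Phi$.

\begin{assumption}\label{conn}
There is a $\lambda_*>0$ such that $\lambda\ge\lambda_*$ in every window.
\end{assumption}

\section{Convergence Time}\label{time}

In this section we compare $\gamma$ with $\lambda$. In each direction, the proof
splits a vector into two parts. One part is controlled by the quantity being
compared, and the other by the Poincar\'e inequality of a path.

\subsection{Preliminaries on Sorted Vectors}

Let $S_d=\{1,\ldots,d\}$, and let $\one_S$ be the indicator vector of $S$. The
\emph{gaps} of $z\in\R^n$ are the numbers $z_d-z_{d+1}$, for $1\le d<n$. The
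Laplacian of the path on $n$ nodes has eigenvalues $4\sin^2(\pi j/2n)$, for
$0\le j<n$. Therefore
\begin{equation}\label{path}
V(z)\le\tau_n\sum_{d=1}^{n-1}(z_d-z_{d+1})^2,\qquad
\tau_n=\frac1{4\sin^2(\pi/2n)}\le\frac{n^2}8 .
\end{equation}
For any seminorm, the triangle and Cauchy--Schwarz inequalities show that, for
nonnegative $\alpha,\beta,X,Y$,
\begin{equation}\label{series}
\|z'\|^2\le\alpha X\ \text{ and }\ \|z''\|^2\le\beta Y\quad\Longrightarrow\quad
\|z'+z''\|^2\le(\alpha+\beta)(X+Y).
\end{equation}
Finally, suppose that a set $S$ carries the $d$ largest entries of $z$, and that
these exceed all the other entries by at least $\Delta\ge0$. If $A$ is doubly
stochastic and $|R|=d$, then
\begin{equation}\label{rearr}
\one_R^TAz\le\one_S^Tz-\Delta\,A[R,S^c].
\end{equation}
Indeed, $c=A^T\one_R$ has entries in $[0,1]$, and
$\sum_{j\in S}(1-c_j)=\sum_{j\notin S}c_j=A[R,S^c]$.

To cover quantization at the same time, we allow values to be lowered. Put
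$y=x(0)$, relabel the nodes so that $y_1\ge\cdots\ge y_n=m$, and let $g_d$ be the
gaps of $y$. We call $x(0),\ldots,x(B)$ a \emph{dominated trajectory} if,
entrywise,
\[
m\one\le x(t+1)\le A(t)x(t)\qquad(0\le t<B).
\]
Every trajectory of (\ref{update}) is dominated. Let $I_t(d)$ be the sum of the
$d$ largest entries of $x(t)$, with $I_t(0)=0$. By (\ref{rearr}), $I_t(d)$ is
nonincreasing in $t$. We set
\[
u_d=I_0(d)-I_B(d)\ge0,
\]
and we say that the cut $d$ is \emph{intact} if $u_d<\delta g_d$. The first lemma
shows that no node crosses an intact cut.

\begin{lemma}\label{intact}
Let Assumption~\ref{weights} hold, and let $d$ be an intact cut of a dominated
trajectory. Then, for $0\le t\le B$,
\[
x_i(t)\ge y_d-u_d>y_{d+1}+u_d\ge x_j(t)\qquad\text{whenever } i\le d<j.
\]
Moreover, $A(t)[S_d,S_d^c]<\delta$ for $0\le t<B$.
\end{lemma}

\begin{proof}
Let $e_t=I_0(d)-I_t(d)$, so that $0\le e_t\le u_d<\delta g_d\le g_d/2$. The $d$-th
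and $(d+1)$-st largest entries of $x(t)$ satisfy
\[
I_t(d)-I_t(d-1)\ge y_d-e_t,\qquad I_t(d+1)-I_t(d)\le y_{d+1}+e_t .
\]
They differ by at least $g_d-2e_t>0$. Hence the set $R_t$ that carries the $d$
largest entries is unique, and $R_0=S_d$. Let $\ell=A(t)[R_{t+1},R_t^c]$. By
(\ref{rearr}),
\[
e_{t+1}\ge e_t+\ell\,(g_d-2e_t).
\]
If $\ell\ge\delta$, this gives
$e_{t+1}\ge\delta g_d+(1-2\delta)e_t\ge\delta g_d$, a contradiction. So
$\ell<\delta$, and Assumption~\ref{weights} forces $R_{t+1}=R_t$. Thus $R_t=S_d$
for all $t$, and both claims follow.
\end{proof}

\subsection{A Two-Sided Bound}

The middle portions of the intact gaps are never visited. We assemble them into a
fixed vector $v$, which can be tested against all the matrices of the window at
once. The remaining portions of the gaps are paid for by the variance that was
lost in entering them.

\begin{lemma}\label{split}
Let Assumption~\ref{weights} hold. For a dominated trajectory, let
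\[
E=\sum_i(y_i-m)^2-\sum_i(x_i(B)-m)^2 .
\]
There is a vector $v$, with $v_n=0$ and gaps $h_d\in[0,g_d]$, such that
\[
E\ge\D(v)+2\delta(1-\delta)\sum_{d=1}^{n-1}(g_d-h_d)^2 .
\]
\end{lemma}

\begin{proof}
Let $h_d=g_d-2u_d$ if $d$ is intact, and $h_d=0$ otherwise. Put
$v=\sum_dh_d\one_{S_d}$ and $w_d=g_d-h_d$.

\emph{Step 1: a lower bound on $E$.} Define
\[
P_t(s)=\sum_i\max\{x_i(t)-s,0\}=\max_{0\le k\le n}\big(I_t(k)-ks\big).
\]
All values lie in $[m,y_1]$, so $E=2\int_m^{y_1}(P_0(s)-P_B(s))\,ds$. Fix
$s\in[y_{d+1},y_d]$. Then $P_0(s)=I_0(d)-ds$, and $I_B(k)\le I_0(k)$ gives
\[
I_B(k)-ks\le P_0(s)-
\begin{cases}
y_d-s,&k<d,\\ u_d,&k=d,\\ s-y_{d+1},&k>d.
\end{cases}
\]
Hence $P_0(s)-P_B(s)\ge\min\{u_d,\,y_d-s,\,s-y_{d+1}\}$, and
\[
E\ge\sum_{d=1}^{n-1}4\int_0^{g_d/2}\min\{u_d,s\}\,ds .
\]
If $d$ is intact, the $d$-th term equals $2u_dg_d-2u_d^2=2h_du_d+w_d^2/2$.
Otherwise $u_d\ge\delta g_d$ and $w_d=g_d$, so the term is at least
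$2\delta(1-\delta)w_d^2$. Since $2\delta(1-\delta)\le1/2$, we obtain
\begin{equation}\label{step1}
E\ge2\sum_dh_du_d+2\delta(1-\delta)\sum_dw_d^2 .
\end{equation}

\emph{Step 2: the first sum dominates $\D(v)$.} Let $i<j$ and $0\le t\le B$. For
each intact $d$ with $i\le d<j$, Lemma~\ref{intact} places the interval
$[y_{d+1}+u_d,\,y_d-u_d]$ above $x_j(t)$ and below $x_i(t)$. These intervals have
disjoint interiors and total length $v_i-v_j$. If there is at least one of them,
it follows that $x_i(t)-v_i\ge x_j(t)-v_j$. Thus, for every intact $d$, the set
$S_d$ carries the $d$ largest entries of $x(t)-v$. Applying (\ref{rearr}) with
$R=S=S_d$, multiplying by $h_d$, and summing, we get
\[
v^T(I-A(t))(x(t)-v)\ge0 .
\]
Since $v$ is nonnegative and $x(t+1)\le A(t)x(t)$, this implies
\[
v^T(x(t)-x(t+1))\ge v^T(I-A(t))x(t)\ge v^T(I-A(t))v .
\]
By Lemma~\ref{intact}, $u_d=\one_{S_d}^T(x(0)-x(B))$ for every intact $d$. Summing
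over $t$ and using (\ref{form}), we conclude that
$2\sum_dh_du_d=2v^T(x(0)-x(B))\ge\D(v)$. Together with (\ref{step1}), this proves
the lemma.
\end{proof}

The next lemma goes in the opposite direction. It turns a vector of small
Dirichlet form into an initial vector that loses little variance, by closing the
gaps across which much weight has accumulated.

\begin{lemma}\label{converse}
Let $A(0),\ldots,A(B-1)$ be doubly stochastic, and let $v$ have nonnegative gaps
$g_d$. There is a vector $y$, with gaps $h_d\in[0,g_d]$, such that
\[
\D(v)\ge V(y)-V(\Phi y)+\frac15\sum_{d=1}^{n-1}(g_d-h_d)^2 .
\]
\end{lemma}

\begin{proof}
For $d\le e$, let $M_{de}=M_{ed}=W[S_d,S_e^c]\ge0$, and let $\mu_d=M_{dd}$.
Expanding the squares in (\ref{form}) shows that a vector with gap vector $p$ has
Dirichlet form $p^TMp$. Define
\[
w_d=g_d\min\{1,5\mu_d\},\qquad h_d=g_d-w_d,
\]
and let $y$ be any vector with gaps $h_d$. Note that
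\begin{equation}\label{wbounds}
5\mu_dh_d\le w_d\le5\mu_dg_d .
\end{equation}
The cuts with $\mu_d<1/5$ divide $\{1,\ldots,n\}$ into intervals, which we call
\emph{cells}. On each cell $C$, the vector $y$ has a constant value $y_C$. Put
$Z_{CC'}=H[C,C']$ for distinct cells, and $Z_{CC}=0$. A cell is bounded by at most
two cuts, and $H$ carries weight $\mu_d/2<1/10$ across each of them in each
direction. So the row and column sums of $Z$ are at most $1/5$, and
$\|Z\|_2\le1/5$.

Let $x(t)$ be the trajectory of (\ref{update}) that starts at $y$. Define three
vectors indexed by the cells:
\begin{gather*}
\rho_C=\max_{i\in C,\ t\le B}|x_i(t)-y_i|,\\
f^{\rm in}_C=\sum_{i\in C}\sum_jH_{ij}|y_i-y_j|,\qquad
f^{\rm out}_C=\sum_{j\in C}\sum_iH_{ij}|y_i-y_j| .
\end{gather*}
Let $f=f^{\rm in}+f^{\rm out}$. All norms in this proof are Euclidean.

\emph{Step 1: the trajectory stays close to $y$.} Double stochasticity gives
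\[
\sum_{i\in C}|x_i(t+1)-y_C|\le\sum_{j\in C}|x_j(t)-y_C|
+\sum_{i\in C,\,j\notin C}a_{ij}(t)\big(|y_j-y_i|+|x_j(t)-y_j|\big).
\]
Summing over time yields $\rho\le f^{\rm in}+Z\rho$ entrywise. Hence
$\|\rho\|\le\frac54\|f^{\rm in}\|$.

\emph{Step 2: the loss of variance.} The mean is preserved, so
\begin{align*}
V(y)-V(\Phi y)&=\|y\|^2-\|x(B)\|^2\le2y^T(y-x(B))
=2\sum_ty^T(I-A(t))x(t)\\
&=\D(y)+2\sum_t\sum_{i,j}a_{ij}(t)(y_j-y_i)(x_j(t)-y_j)\\
&\le\D(y)+2\|f^{\rm out}\|\,\|\rho\|\ \le\ \D(y)+\tfrac54\|f\|^2 .
\end{align*}
The last step uses $2\|f^{\rm in}\|\|f^{\rm out}\|\le\|f\|^2$, which holds because
both vectors are nonnegative.

\emph{Step 3: a bound on $f$.} We have $f_C=f_C^++f_C^-$, where
\[
f_C^+=\sum_{d:\,C\subseteq S_d^c}h_d\,W[S_d,C],\qquad
f_C^-=\sum_{d:\,C\subseteq S_d}h_d\,W[C,S_d^c].
\]
For $d\le e$,
\[
\sum_{C\subseteq S_e^c}W[S_d,C]\,W[S_e,C]\le\mu_eM_{de},\qquad
\sum_{C\subseteq S_d}W[C,S_d^c]\,W[C,S_e^c]\le\mu_dM_{de}.
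\]
Expanding $(f_C^\pm)^2$, summing over the cells, and using (\ref{wbounds}), we get
\[
\|f\|^2\le2\|f^+\|^2+2\|f^-\|^2\le2\sum_{d,e}h_dh_e(\mu_d+\mu_e)M_{de}
=4\sum_{d,e}\mu_dh_dM_{de}h_e\le\tfrac45\,w^TMh .
\]

Steps 2 and 3 give
\[
V(y)-V(\Phi y)\le h^TMh+w^TMh=g^TMh=\D(v)-g^TMw .
\]
Finally, $g^TMw\ge\sum_d\mu_dg_dw_d\ge\frac15\sum_dw_d^2$ by (\ref{wbounds}).
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let Assumption~\ref{weights} hold. Every window with $\lambda>0$ satisfies
\begin{equation}\label{twosided}
\frac1\lambda-5\tau_n\ \le\ \frac1\gamma\ \le\
\frac1\lambda+\frac{\tau_n}{2\delta(1-\delta)} .
\end{equation}
If Assumption~\ref{conn} also holds, then, for $0<\epsilon<1$,
\[
V(t)\le\epsilon V(0)\qquad\text{for all }\quad
t\ge B\left\lceil\Big(\frac1{\lambda_*}+\frac{n^2}{8\delta}\Big)
\log\frac1\epsilon\right\rceil .
\]
\end{theorem}

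\begin{proof}
Write $c=2\delta(1-\delta)$. Given $y$, sort it and apply Lemma~\ref{split} to the
trajectory of (\ref{update}). The sum of the values is preserved, so
$E=V(y)-V(\Phi y)$. We have $V(v)\le\D(v)/\lambda$, and (\ref{path}) gives
$V(y-v)\le(\tau_n/c)\cdot c\sum_d(g_d-h_d)^2$. By (\ref{series}) for the seminorm
$\sqrt V$,
\[
V(y)\le\Big(\frac1\lambda+\frac{\tau_n}c\Big)\big(V(y)-V(\Phi y)\big).
\]
This is the upper bound, and it shows that $\gamma>0$.

For the lower bound, take a nonconstant $v$ with $\D(v)=\lambda V(v)$, sort it,
and let $y$ be given by Lemma~\ref{converse}. Now
$V(y)\le(V(y)-V(\Phi y))/\gamma$ and
$V(v-y)\le5\tau_n\cdot\frac15\sum_d(g_d-h_d)^2$. By (\ref{series}),
$V(v)\le(1/\gamma+5\tau_n)\D(v)$, as required.

Since $c\ge\delta$ and $\tau_n\le n^2/8$, inequality (\ref{intro}) follows. The
last claim holds because each window multiplies $V$ by at most
$1-\gamma\le e^{-\gamma}$, and $V(t)$ never increases.
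\end{proof}

Suppose that the diagonals are positive, that all positive weights are at least
$\eta\le1/2$, and that the accumulated graph is connected. Then we can take
$\delta=\eta$. Every cut has $W[S,S^c]\ge2\eta$, so sorting and (\ref{path}) give
$\lambda\ge2\eta/\tau_n$. Theorem~\ref{main} then yields the order
$(n^2/\eta)B\log(1/\epsilon)$ of \cite{NOOT}. If the self-weights are bounded below
by a constant, it gains a factor of order $\eta$ over that bound whenever
$\lambda\ge1/n^2$. If instead $\lambda$ is much smaller than $\delta/n^2$, it shows
that $\gamma$ and $\lambda$ agree to first order.

\subsection{Tightness}

The additive term in the upper bound is correct to within a factor of $4$.
Moreover, it is needed even for pairwise averaging with arbitrarily large
$\lambda$.

\begin{proposition}\label{tight}
Let $n\ge3$.
\begin{itemize}
\item[(a)] For every $\delta\in(0,1/2]$, there is a window satisfying
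Assumption~\ref{weights} for which $1/\gamma-1/\lambda\ge\tau_n/(4\delta)$.
\item[(b)] For every positive integer $K$, there is a window of symmetric matrices
satisfying Assumption~\ref{weights} with $\delta=1/2$, for which $\lambda=K$ and
$1/\gamma\ge n^2/24$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take $B=1$ and $A(0)=\delta I+(1-\delta)\Pi$, where $\Pi$ is the cyclic shift.
Diagonalizing $\Pi$ gives $\lambda=4(1-\delta)\sin^2(\pi/n)$ and
$\gamma=\delta\lambda$. Hence
$1/\gamma-1/\lambda=1/(4\delta\sin^2(\pi/n))\ge\tau_n/(4\delta)$.

(b) For $i=2,\ldots,n$ in turn, let nodes $1$ and $i$ replace their values by
their mean, $K$ times in a row. The accumulated graph is a star with edge weights
$K$, so $\lambda=K$. Start from $y_i=i$. By induction, node $1$ has a value in
$[i-2,i-1]$ when it first meets node $i$. That meeting lowers $V$ by at most $2$,
and its repetitions change nothing. Since $V(y)=n(n^2-1)/12$, we get
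$\gamma\le24/(n(n+1))$.
\end{proof}

Lemma~\ref{intact} also gives the exact worst case in the setting of \cite{NOOT}.
We use the weak connectivity hypothesis of the main theorem of that paper.

\begin{proposition}\label{exact}
Let the $A(t)$ be doubly stochastic with positive diagonals, and let their
positive entries be at least $\eta\le1/2$. Suppose that in each window, once the
nodes are sorted by their values at its start, every cut with a positive gap is
crossed by a positive weight at some step. (This holds if the accumulated graph is
connected.) Then
\[
V(kB)\le\Big(1-4\eta\sin^2\frac\pi{2n}\Big)^{2k}V(0)\qquad\text{for all }k .
\]
For all $n$, $B$, and $\eta\le1/3$, some such sequence and some nonconstant $x(0)$
give equality for every $k$.
\end{proposition}

\begin{proof}
Assumption~\ref{weights} holds with $\delta=\eta$. If $g_d>0$, then
$A(t)[S_d,S_d^c]\ge\eta$ for some $t$, so $d$ is not intact by Lemma~\ref{intact}.
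Hence $u_d\ge\eta g_d$ for all $d$. Let $P=I-\eta L_n$, where $L_n$ is the
Laplacian of the path $1,\ldots,n$. Then
\[
I_B(d)\le I_0(d)-\eta g_d=\sum_{i\le d}(Py)_i\qquad(1\le d<n),
\]
and $x(B)$ and $Py$ have the same sum. So $x(B)$ is majorized by $Py$. A sum of
the form $\sum_i\varphi(x_i)$, with $\varphi$ convex, is monotone under
majorization \cite{MOA11}. Therefore $V(x(B))\le V(Py)$. Because $\eta\le1/2$, the
eigenvalues of $P$ on the orthogonal complement of $\one$ have modulus at most
$1-4\eta\sin^2(\pi/2n)$. The bound follows by repeating this in each window.

If $\eta\le1/3$, then $P$ satisfies the hypotheses on the weights. Use $P$ once in
each window and $I$ otherwise, and start from the eigenvector of $P$ with
eigenvalue $1-4\eta\sin^2(\pi/2n)$.
\end{proof}

\section{Quadratic Time with Metropolis Weights}\label{undirected}

We now suppose that the nodes communicate over given undirected graphs $G(t)$.
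The sequence is \emph{$B$-connected} if the union of the graphs in each window is
connected. The individual graphs may all be disconnected.

\subsection{The algorithm}

Let $d_i(t)$ be the number of neighbors of node $i$ in $G(t)$, not counting $i$
itself. The Metropolis algorithm \cite{XBL06} is (\ref{update}) with
\[
a_{ij}(t)=\frac1{1+\max\{d_i(t),d_j(t)\}}\qquad\text{if $\{i,j\}$ is an edge of
$G(t)$}.
\]
The other off-diagonal weights are zero, and the diagonal weights make the rows
sum to one. Each node sends its neighbors only its value and its degree.

\subsection{Performance analysis}

A Metropolis self-weight can be as small as $1/n$. This is why we stated
Assumption~\ref{weights} in terms of sets.

\begin{lemma}\label{half}
Metropolis matrices satisfy Assumption~\ref{weights} with $\delta=1/2$.
\end{lemma}

\begin{proof}
A Metropolis matrix $A$ is symmetric and stochastic. Given distinct $R,S$ of equal
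size, let $X=R\setminus S$, $Y=S\setminus R$, and $p=|X|=|Y|\ge1$. By symmetry,
\[
A[R,S^c]\ge A[X,S^c]+A[R\cap S,X]=A[X,S^c]+A[X,R\cap S]=p-A[X,Y].
\]
A node with $k\le p$ neighbors in $Y$ gives them total weight at most
$k/(k+1)\le p/(p+1)$. Thus $A[R,S^c]\ge p-p^2/(p+1)=p/(p+1)\ge1/2$.
\end{proof}

It remains to bound $\lambda$. A shortest path in the union graph is of no direct
use, since many of its edges may owe their small weights to the same crowd of
neighbors, present at different times. We use a covering argument instead.

\begin{lemma}\label{cover}
For Metropolis weights on a $B$-connected sequence, every $v\in\R^n$ satisfies
\[
\big(\max_iv_i-\min_iv_i\big)^2\le4n\,\D(v).
\]
In particular, $\lambda\ge1/n^2$.
\end{lemma}

\begin{proof}
For a time $t$ and a connected component $C$ of $G(t)$, let
$\D_{t,C}=\sum_{i,j\in C}a_{ij}(t)(v_i-v_j)^2$. These numbers add up to $\D(v)$.
Take a shortest path in $G(t)$ between two nodes $i,j\in C$. For an edge of this
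path, the reciprocal of the weight is at most the number of nodes that are equal
or adjacent to one of its ends. A node is equal or adjacent only to path nodes
that lie among three consecutive ones, so it is counted for at most four edges.
The reciprocals therefore add up to at most $4|C|$. Each edge appears twice in
$\D_{t,C}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{component}
(v_i-v_j)^2\le2|C|\,\D_{t,C}.
\end{equation}

Relabel the nodes so that $v_1\ge\cdots\ge v_n$, and associate with each pair
$(t,C)$ the real interval $[\min C,\max C]$. Every cut $S_d$ is crossed by an edge
during the window, so these intervals cover $[1,n]$. Choose a minimal subfamily
$\mathcal F$ that still covers $[1,n]$. Among three intervals with a common point,
one is contained in the union of the other two. Hence no point belongs to three of
the chosen intervals, and $\sum_{(t,C)\in\mathcal F}|C|\le2n$. By
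(\ref{component}) and the Cauchy--Schwarz inequality,
\[
v_1-v_n\le\sum_{(t,C)\in\mathcal F}(v_{\min C}-v_{\max C})
\le\sum_{(t,C)\in\mathcal F}\sqrt{2|C|\,\D_{t,C}}\le\sqrt{4n\,\D(v)} .
\]
The last claim follows from $V(v)\le n(v_1-v_n)^2/4$.
\end{proof}

\begin{theorem}\label{metro}
On every $B$-connected sequence of undirected graphs, the Metropolis algorithm
satisfies
\[
V((k+1)B)\le\Big(1-\frac4{5n^2}\Big)V(kB)\qquad\text{for all }k .
\]
Hence $V(t)\le\epsilon V(0)$ for all
$t\ge B\lceil\frac54n^2\log(1/\epsilon)\rceil$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{half} and~\ref{cover}, Theorem~\ref{main} gives
$1/\gamma\le n^2+2\tau_n\le\frac54n^2$.
\end{proof}

Since $\D$ is monotone in the weights, the same proof covers all weights that
satisfy Assumption~\ref{weights} and are at least $\kappa$ times the Metropolis
weights on the edges. It gives $1/\gamma\le n^2/\kappa+n^2/(8\delta)$. The lazy
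Metropolis algorithm is the case $\kappa=\delta=1/2$.

\subsection{A matching lower bound}

In this subsection, an \emph{algorithm} is any rule that produces $x(t+1)$ from
$x(0),\ldots,x(t)$, from $G(0),\ldots,G(t)$, and from private random bits. It may
be nonlinear and may use unlimited memory. We call it \emph{conservative} if step
$t$ preserves the sum of the values on each connected component of $G(t)$. We call
it \emph{$r$-local} if
\[
x_i(t+1)=x_i(t)+\sum_{j:\,\{i,j\}\in G(t)}f_{ij}(t),\qquad f_{ij}(t)=-f_{ji}(t),
\]
where the transfer $f_{ij}(t)$ depends on the current graph only through the
subgraph induced by the nodes within distance $r$ of $\{i,j\}$. Its dependence on
the past is unrestricted. Every $r$-local algorithm is conservative, and the
Metropolis algorithm is $1$-local.

\begin{theorem}\label{lower}
In each of the following cases, there are a nonconstant $x(0)$ and a random
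$B$-connected graph sequence, neither depending on the algorithm, such that the
stated bound holds for all $k$.
\begin{itemize}
\item[(a)] If $B\ge2$ and $n\ge3$, every conservative algorithm has
\[
\mathbb E\,V(kB)\ge\tfrac1{20}\cos^{4k}(\pi/n)\,V(0).
\]
\item[(b)] If $B=1$ and $q=\lfloor n/(r+1)\rfloor\ge3$, every $r$-local algorithm
has
\[
\mathbb E\,V(k)\ge\tfrac1{20}\cos^{2k}(\pi/q)\,V(0).
\]
\end{itemize}
\end{theorem}

\begin{proof}
We condition on the private bits, so that the algorithm is deterministic. In case
(a), put $r=0$ and $q=n$. Divide the nodes into $q$ groups of at least $r+1$ nodes
each, and arrange them in a row, group after group.

In case (a), the first two steps of each window are \emph{active}, and the graph
is empty at the other steps. In case (b), all steps are active. Just before the
$s$-th active step, consider each $d\in\{1,\ldots,q-1\}$ with $d\equiv s\pmod2$.
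The $d$-th and $(d+1)$-st groups of the row form a \emph{segment}, which we reverse
with probability $1/2$, independently of everything else. In case (a), the graph
is the matching that joins the two nodes of each segment. The two matchings of a
window together form the path along the row as it stands between the two steps,
so the sequence is $B$-connected. In case (b), the graph is the path along the row
after the reversals.

Let $p_s(d)$ be the sum of the values in the first $d$ groups of the row after the
$s$-th active step. We claim that, for $0<d<q$ with $d\equiv s\pmod2$,
\begin{equation}\label{heat}
\mathbb E\,p_s(d)=\tfrac12\big(\mathbb E\,p_{s-1}(d-1)
+\mathbb E\,p_{s-1}(d+1)\big).
\end{equation}
Condition on all earlier steps. In case (a), the graph, and hence the new values,
do not depend on the current reversals. The sum over the first $d-1$ nodes is
preserved, and so is the sum over the segment. Each node of the segment comes
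first with probability $1/2$, which proves (\ref{heat}). In case (b), $p_s(d)$ is
the sum of $p_{s-1}(d-1)$, the old total of the group that comes first in the
segment, and the transfer into that group along the edge joining the two groups.
All nodes within distance $r$ of this edge lie in the segment, and the subgraph
they induce is unaffected by the reversals. The transfer therefore enters with
opposite signs in the two orientations, and (\ref{heat}) follows again.

Choose $x(0)$ constant on each group, with $p_0(d)=\sin(\pi d/q)$. The values sum
to zero, and each group total is at most $\pi/q$ in absolute value. Hence
\[
V(0)\le\frac{\pi^2}{q(r+1)}\le\frac{2\pi^2}n\le\frac{20}n .
\]
Since $p_s(0)=p_s(q)=0$, induction on (\ref{heat}) gives
$\mathbb E\,p_s(d)=\cos^s(\pi/q)\sin(\pi d/q)$ for $d\equiv s\pmod2$. As $q\ge3$,
we can choose such a $d$ in $[q/6,5q/6]$, where the sine is at least $1/2$. Every
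vector $x$ with zero sum satisfies $V(x)\ge4(\one_S^Tx)^2/n$ for all $S$. By
Jensen's inequality, the expected value of $V$ after $s$ active steps is at least
$\cos^{2s}(\pi/q)/n$. Take $s=2k$ in case (a) and $s=k$ in case (b).
\end{proof}

Thus, for fixed $r$, large $n$, and $\epsilon\le1/400$, every $r$-local algorithm
needs $\Omega(n^2B\log(1/\epsilon))$ steps in the worst case. The Metropolis
algorithm is optimal in this class up to a constant factor.

The theorem also applies to momentum. Suppose that
\[
x(t+1)=x(t)+\beta\,(x(t)-x(t-1))+(\text{local transfers}),
\]
with $0\le\beta<1$ and $x(-1)=x(0)$. The accelerated method of \cite{O17} has this
form. Then $\xi(t)=(x(t)-\beta x(t-1))/(1-\beta)$ changes by local transfers
alone, so Theorem~\ref{lower} holds for $\xi$. If $V(x(t))$ decayed at a better
geometric rate on all $B$-connected sequences, so would $V(\xi(t))$. Hence the
linear time available on a fixed graph does not extend to these sequences.

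\section{Quantized Averaging}\label{quantization}

We use the quantization model of \cite{NOOT}. For a positive integer $Q$, the
initial values are multiples of $1/Q$, and
\begin{equation}\label{qupdate}
x(t+1)=\lfloor A(t)x(t)\rfloor_Q ,
\end{equation}
where $\lfloor\cdot\rfloor_Q$ rounds each entry down to a multiple of $1/Q$. As in
that paper, the Lyapunov function is $\uV(t)=\sum_i(x_i(t)-\min_jx_j(t))^2$.

\begin{theorem}\label{quant}
Let Assumption~\ref{weights} hold, and suppose that, in every window,
$(\max_iv_i-\min_iv_i)^2\le\theta\,\D(v)$ for all $v$. Then the iteration
(\ref{qupdate}) satisfies
\[
\uV((k+1)B)\le\Big(1-\frac1T\Big)\uV(kB),\qquad
T=n\theta+\frac{n^2}{4\delta(1-\delta)} .
\]
For Metropolis weights on a $B$-connected sequence, this holds with $T=5n^2$.
\end{theorem}

\begin{proof}
The minimum $m$ at the start of a window is a multiple of $1/Q$, so the trajectory
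is dominated. Apply Lemma~\ref{split} and write $y-m\one=v+z$, where
$z_i=\sum_{d\ge i}(g_d-h_d)$. Since $v_n=0$, we have
\[
\|v\|_2^2\le n\theta\,\D(v),\qquad
\|z\|_2^2\le\sum_i(n-i)\sum_d(g_d-h_d)^2\le\frac{n^2}2\sum_d(g_d-h_d)^2 .
\]
By (\ref{series}), $\uV(0)\le TE$. The minimum does not decrease, so
$\uV(B)\le\sum_i(x_i(B)-m)^2=\uV(0)-E$, which proves the inequality. For Metropolis
weights, Lemmas~\ref{half} and~\ref{cover} allow $\delta=1/2$ and $\theta=4n$.
\end{proof}

Let $U$ and $L<U$ be the largest and smallest initial values, so that
$\uV(0)\le n(U-L)^2$. All values coincide once $\uV<1/Q^2$. For Metropolis weights
this happens within
\[
t^*=B\big(1+5n^2\log(nQ^2(U-L)^2)\big)
\]
steps. Each step lowers the mean by less than $1/Q$, so the final value is within
$t^*/Q$ of the initial average. Both estimates improve by a factor of $n$ on those
that \cite{NOOT} gives for these weights.

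\section{Conclusions}\label{conclusions}

Up to an additive term of order $n^2/\delta$, the inverse spectral gap of a window
is determined by the total weight placed on each edge. This reduces a question
about products of matrices to a question about one static graph. For Metropolis
weights the static question is settled by a covering argument, and the resulting
convergence time is optimal among algorithms based on local transfers.

Three questions are not settled here.
\begin{itemize}
\item[(a)] When $\lambda$ is much larger than $\delta/n^2$, Theorem~\ref{main}
gives only $1/\gamma=O(n^2/\delta)$. By Proposition~\ref{tight}(b), a better bound
must involve more information, such as $B$. We have not determined the optimal
joint dependence on $n$, $B$, and $\lambda$.
\item[(b)] The bound of Proposition~\ref{exact} holds for all $\eta\le1/2$, but we
have shown that it is attained only for $\eta\le1/3$.
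\item[(c)] Theorem~\ref{lower} does not cover algorithms that duplicate
information instead of transferring it. With long messages, such algorithms can
compute the average in $O(nB)$ steps \cite{DV23}. We do not know whether the
dependence on $n$ can be made $O(n^{2-c})$, for some $c>0$, with messages of
$O(\log(n/\epsilon))$ bits and a logarithmic dependence on $1/\epsilon$.
\end{itemize}

\end{document}
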